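\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\gA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\title{Thermal Equilibrium and the\\ Haag--Swieca Compactness Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phase space conditions are known to imply the existence of thermal equilibrium states in Quantum Field Theory. We consider the opposite implication, so far understood only for free fields. We show that a local net with a mass gap and the Bisognano--Wichmann property satisfies the Haag--Swieca compactness condition as soon as it has one KMS state of finite energy density, at one positive temperature. The spacetime dimension and the interaction are arbitrary, and neither a stress-energy tensor nor a particle structure is assumed. Without a mass gap we obtain an alternative: compactness holds at all energies, or it fails at arbitrarily small energies. The proof compares two descriptions of a local operation obeying detailed balance, one by the mean energy and one by the relative entropy of wedges.
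\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}
A relativistic quantum theory with too many local degrees of freedom is not expected to admit thermal equilibrium. This expectation is a customary justification for the phase space conditions of local quantum physics. Our purpose is to prove it for massive theories with arbitrary interaction.

{\it Phase space and thermodynamics.}
Haag and Swieca \cite{HS} proposed that the excitations of the vacuum with bounded localization and bounded energy should form a precompact set. Buchholz and Wichmann \cite{BuW} strengthened this requirement to nuclearity, on thermodynamical grounds. Buchholz and Junglas \cite{BJ2} then proved that nuclearity, with suitable bounds in volume and temperature, produces KMS states at all temperatures. See \cite{BDL} for the conformal case.

One may ask whether a condition of this kind is also {\it necessary} for equilibrium. The closest earlier work is \cite{BJ1}, where the existence of locally normal equilibrium states for countably many free fields is characterized by the growth of the mass spectrum. Related results for such fields are in \cite{DDFL,F}, and the state of the general question is described in \cite{S}. These arguments treat quasi-free states one species at a time, and an interacting theory offers no such decomposition. To our knowledge, no phase space property has been derived from the existence of equilibrium states in a model independent setting.

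{\it The result.}
We shall show, for a vacuum net with the Bisognano--Wichmann property and a mass gap, the implication
\[
\text{\it a KMS state of finite energy density}\ \Longrightarrow\ \text{\it Haag--Swieca compactness}.
\]
The gap enters only through the compactness condition at small energies, so our theorem also applies to massless theories where the latter holds. We do not obtain nuclearity or the split property; we return to this in the last section.

{\it A heuristic picture.}
The following description serves only as a guide. If compactness fails, infinitely many orthogonal states of bounded energy can be created in a fixed region. Let us create one of them at random. The Unruh radiation of a large wedge already contains excitations of this sort, so an observer in the wedge cannot account for all the momentum we have supplied. Indeed the same state of the wedge can be prepared with less null momentum. We call the difference {\it hidden}. Each repetition of the operation hides a further amount.

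In a thermal state, detailed balance lets us repeat the operation at no mean cost in energy. A thermal region of radius $R$ supports this process for a time exponential in $R$, whereas its preparation costs an energy proportional to the volume. In the end more momentum is hidden than is present.

{\it Ingredients.}
Modular energy minus relative entropy is known to give the logarithm of the dimension of a localized charge \cite{L1,L2}. Our hidden momentum is the rate at which the same difference grows with the size of the wedge. We estimate it by Kosaki's formula \cite{K} and by an analytic argument of the type used in Fredenhagen's cluster theorem \cite{Fr}. To convert entropy into momentum we use Wall's formula \cite{W}, proved by Ceyhan and Faulkner \cite{CF}; see also \cite{HL}. The quasi-local generator with exact detailed balance is the one found for quantum Gibbs sampling by Chen, Kastoryano and Gily\'en \cite{CKG}, in the form given by Ding, Li and Lin \cite{DLL}.

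\section{Equilibrium states and the compactness condition.}
In this section we state the main theorem and put the failure of compactness in a convenient form.

Let $\cO\to\gA(\cO)$ be an isotonous, local net of von Neumann algebras on a Hilbert space $\cH$, indexed by the double cones of the Minkowski spacetime $\mathbb R^{1+s}$, $s\geq1$. We denote by $\gA$ the quasi-local C$^*$-algebra and set $\cO_R=\{|x^0|+|\mathbf x|<R\}$. For a wedge $W$, let $\cA(W)$ be the von Neumann algebra generated by the $\gA(\cO)$ with $\bar\cO\subset W$. We assume the following properties.
\smallskip

{\it Covariance}: A continuous unitary representation $U$ of the proper orthochronous Poincar\'e group acts covariantly on the net, and the energy-momentum spectrum lies in the closed forward cone. We write $\alpha_g={\rm Ad}\,U(g)$ and $\alpha_t={\rm Ad}\,e^{itH}$, with $H$ the Hamiltonian.
\smallskip

{\it Vacuum}: There is a $U$-invariant unit vector $\Om$, and every translation invariant vector is a multiple of it. We set $\om=\la\Om,\cdot\,\Om\ra$.
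\smallskip

{\it Bisognano--Wichmann property} \cite{BW}: For every wedge $W$, the vector $\Om$ is cyclic and separating for $\cA(W)$, the modular group is the group of boosts of $W$ with parameter rescaled by $2\pi$, and $\cA(W)'=\cA(W')$.
\smallskip

\noindent For $E>0$ we consider the condition
\begin{itemize}
\item[$(C_E)$] For every double cone $\cO$, the set $\{\mathbf 1_{[0,E]}(H)a\Om:\ a\in\gA(\cO),\ \|a\|\leq1\}$ is precompact in norm.
\end{itemize}
The {\it Haag--Swieca condition} is the validity of $(C_E)$ for all $E$.

Let $\f$ be a KMS state of $\gA$ for $\alpha_t$ at inverse temperature $0<\beta<\infty$. The energy needed to reproduce $\f$ on $\cO_R$ is
\[
\cE_\f(R)=\inf\{\rho(H):\ \rho\text{ a normal state of }B(\cH),\ \rho=\f\text{ on }\gA(\cO_R)\},
\]
with $\inf\emptyset=\infty$. We say that $\f$ has {\it finite energy density} if $\cE_\f(R)=O(R^s)$ as $R\to\infty$. Much less will be needed.

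\begin{Thm}\label{main}
Suppose there is a KMS state $\f$ at inverse temperature $\beta$ such that
\begin{equation}\label{growth}
\cE_\f(R)\leq e^{R/3\beta}\qquad\text{for arbitrarily large }R .
\end{equation}
If $(C_m)$ holds for some $m>0$, then $(C_E)$ holds for every $E$.
\end{Thm}

If $0$ is isolated in the spectrum of $H$, the set in $(C_m)$ lies in $\mathbb C\Om$ for small $m$. We thus have the following.

\begin{Cor}\label{massive}
A net with a mass gap that admits a KMS state of finite energy density satisfies the Haag--Swieca condition.
\end{Cor}

\noindent{\it Remark.} The thermal state of a free massive scalar field is an average of coherent states over a smooth, stationary, Gaussian random solution of the field equation. Cutting off the Cauchy data between the radii $R$ and $R+1$ gives $\cE_\f(R)=O(R^s)$. The same holds for countably many such fields, with masses bounded away from zero, if their thermal energy densities are summable.
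\smallskip

The proof of Theorem \ref{main} will be completed in Sect.~\ref{balance}.

\subsection{Wedges and smooth sequences.}
Let $W=\{x^1>|x^0|\}$ and $e_\pm=(\pm1,1,0,\dots,0)$. Then $U(te_\pm)=e^{\pm itP_\pm}$, where $P_\pm=H\mp P_1$ and $0\leq P_\pm\leq2H$. We set
\[
W_{u,v}=W-ue_+-ve_-,\qquad \cM_{u,v}=\cA(W_{u,v}).
\]
These algebras increase with $u$ and $v$, and $\gA(\cO_R)\subset\cM_{R,R}$. Writing $e^{-K_{u,v}}$ for the modular operator of $(\cM_{u,v},\Om)$, we have on smooth vectors
\begin{equation}\label{K}
K_{u,v}=K_{0,0}+2\pi(uP_++vP_-).
\end{equation}

Let $G$ be the three-dimensional group generated by the boosts of $W$ and the translations along $e_\pm$. Denote by $\gA_\infty$ the $^*$-algebra of local operators with norm smooth $G$-orbit. It is stable under holomorphic functional calculus, as are the matrix algebras over it. By smearing, its elements localized in a wedge are strongly dense in the algebra of that wedge.

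A {\it smooth state} is a state of $B(\cH)$ of the form $\sum_{i=1}^n\om(c_i^*\cdot c_i)$ with $c_i\in\gA_\infty$. The space $\gA_\infty\Om$ is dense and invariant under $e^{itP_+}$, hence a core for $P_+$. So every normal state $\rho$ with $\rho(P_+)<\infty$ is a norm limit of smooth states whose expectations of $P_+$ converge to $\rho(P_+)$.

A {\it smooth sequence} is a sequence $z=(z_k)$ in $\gA_\infty$, contained in one algebra $\gA(\cO)$, such that the $z_k$ and each of their $G$-derivatives are bounded uniformly in $k$. The smooth sequences form a bimodule over $\gA_\infty$. We call $z$ {\it diffuse} if
\[
\nu_N(z)^2\equiv\sup_{\|\xi\|\leq1}\frac1N\sum_{k\leq N}|\la\xi,z_k\Om\ra|^2\longrightarrow0 .
\]
Diffuseness is preserved by sums and by applying a fixed bounded operator to the vectors $z_k\Om$. It is also preserved by $z\to zc$ with $c\in\gA_\infty$. Indeed $c\Om$ can be approximated by vectors $c'\Om$ with $c'\in\gA(\cO)'$, and $z_kc'\Om=c'z_k\Om$.

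\begin{Prop}\label{sequence}
If $(C_E)$ fails for some $E$, there is a diffuse smooth sequence of selfadjoint operators $a_k$ with $\inf_k\|a_k\Om\|>0$.
\end{Prop}
\begin{proof}
There is a bounded selfadjoint sequence in some $\gA(\cO)$ whose images under $a\to\mathbf 1_{[0,E]}(H)a\Om$ stay a positive distance apart. Passing to a subsequence and taking differences, we get a bounded selfadjoint sequence $b_k\in\gA(\cO)$ with
\[
b_k\Om\to0\ \text{weakly},\qquad\inf_k\|\mathbf 1_{[0,E]}(H)b_k\Om\|>0 .
\]
Passing to a subsequence again, we may assume $|\la b_j\Om,b_k\Om\ra|\leq4^{-k}$ for $j<k$. The Gram matrix is then bounded on $\ell^2$, so $\nu_N\to0$ for $(b_k)$ and for all its subsequences.

It suffices to find a real $\chi\in C_c^\infty(G)$ such that $U(\chi)b_k\Om$ does not tend to $0$ in norm. A subsequence of $\int\chi(g)\alpha_g(b_k)\,dg$ will then have the required properties.

Suppose there is no such $\chi$. Choose a real test function $f$ on the plane of $e_\pm$, close enough to a delta function that $\xi_k=U(f)b_k\Om$ satisfies $\inf_k\|\xi_k\|>0$. We have $\xi_k=b_k'\Om$, where $(b_k')$ is a bounded selfadjoint sequence localized in a double cone with closure in some $W_{\ell,\ell}$.

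Put $K=K_{\ell,\ell}$ and $\Delta=e^{-K}$. Our supposition gives $\hat\phi(K)\xi_k\to0$ for all real $\phi\in C_c^\infty(\mathbb R)$, hence $\mathbf 1_{[-L,L]}(K)\xi_k\to0$ for all $L$. As $\xi_k$ and $\Delta^{1/2}\xi_k$ are bounded, it follows that $\Delta^{1/4}\xi_k\to0$. For $y$ in a non-empty open subset of the plane, all $\alpha_y(b_k')$ belong to $\cM_{\ell,\ell}'$. For such $y$,
\[
|\la U(y)\xi_k,\xi_k\ra|\leq\|\Delta^{-1/4}\alpha_y(b_k')\Om\|\,\|\Delta^{1/4}\xi_k\|\leq\|b'_k\|\,\|\Delta^{1/4}\xi_k\|\to0 .
\]

The functions $y\to\la U(y)\xi_k,\xi_k\ra$ are equicontinuous. Let $F$ be a locally uniform limit of a subsequence. On each line parallel to $e_+$ or $e_-$, the function $F$ extends to a bounded holomorphic function on a half-plane, because $P_\pm\geq0$. Thus it vanishes on such a line as soon as it vanishes on an interval of it. Using first $e_+$ and then $e_-$ we get $F=0$, in contradiction with $F(0)\geq\inf_k\|\xi_k\|^2$.
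\end{proof}

\section{Wedge entropy and hidden momentum.}
In this section and the next we work in the vacuum sector and make no use of the KMS state.

Let $\cN$ be a von Neumann algebra with cyclic and separating vector $\Om$ and modular operator $\Delta=e^{-K}$. We recall some properties of Araki's relative entropy $S(\sigma)\equiv S(\sigma\|\om)$ of a normal positive functional $\sigma$ \cite[Ch.~5 and 12]{OP}. It decreases under restriction to subalgebras, it is at least $\sigma(1)\log\sigma(1)$, and
\begin{gather}
S(\lambda\sigma)=\lambda S(\sigma)+\lambda\sigma(1)\log\lambda,\qquad\lambda>0,\label{hom}\\
\sum_{i=1}^nS(\sigma_i)\leq S\Big(\sum_{i=1}^n\sigma_i\Big)\leq\sum_{i=1}^nS(\sigma_i)+\log n\sum_{i=1}^n\sigma_i(1).\label{add}
\end{gather}
If $w\in\cN$ is a unitary which is smooth for the modular group, then $\om(w\cdot w^*)$ is the perturbation of $\om$ by $-w^*[K,w]$, whence
\begin{equation}\label{first}
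S(\sigma(w^*\cdot w))=S(\sigma)+\sigma(w^*[K,w]).
\end{equation}
Finally, Kosaki's formula \cite{K} reads
\begin{equation}\label{kos}
S(\sigma)=\sup\Big\{\sigma(1)\log n-\int_{1/n}^\infty\Big(\sigma(Y_t^*Y_t)+\frac{\om(X_tX_t^*)}t\Big)\frac{dt}t\Big\},
\end{equation}
where $Y_t=1-X_t$ and the supremum is over $n\in\mathbb N$ and step functions $t\to X_t\in\cN$.

\subsection{An upper bound for the entropy.}
\begin{Lemma}\label{bound}
Let $z_1,\dots,z_N\in\cN$, with $\|z_k\|\leq C$ and $z_k\Om$ in the domain of $K$. Put $\sigma=\frac1N\sum_k\om(z_k^*\cdot z_k)$. Suppose $\kappa>0$ satisfies
\begin{equation}\label{kappa}
\Big\|\frac1N\sum_kb_k^*z_k\Om\Big\|^2\leq\kappa\,C^2\max_k\|b_k\|^2\qquad\text{for all }b_1,\dots,b_N\in\cN' .
\end{equation}
Then, with $L=K+\log\kappa$ and $0<\theta\leq\frac12$,
\[
S(\sigma)\leq\frac1N\sum_k\la z_k\Om,(L+2\theta|L|+4\theta)z_k\Om\ra+\frac{C^4}{2\theta}\ .
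\]
\end{Lemma}
Note that \eqref{kappa} always holds with $\kappa=1$.
\begin{proof}
For $\mu>0$ put $r_\mu=\Delta(\Delta+\mu)^{-1}$, and let $J$ be the modular conjugation. As in Tomita's lemma, $r_\mu z_k\Om=b_k\Om$, where
\[
b_k=\mu^{-1/2}\int\frac{\mu^{-it}}{2\cosh\pi t}\,\Delta^{it}Jz_k^*J\Delta^{-it}\,dt\in\cN',\qquad\|b_k\|^2\leq\frac{C^2}{4\mu}\ .
\]
Let $X\in\cN$ and $Y=1-X$. Since $r_\mu^2\leq r_\mu$,
\begin{align*}
\|Yz_k\Om\|^2&\geq2\,{\rm Re}\la b_k\Om,Yz_k\Om\ra-\|b_k\Om\|^2\\
&\geq\la z_k\Om,r_\mu z_k\Om\ra-2\,{\rm Re}\la X^*\Om,b_k^*z_k\Om\ra .
\end{align*}
Averaging over $k$, completing the square in $X^*\Om$ and using \eqref{kappa}, we get
\[
\sigma(Y^*Y)+\frac{\om(XX^*)}t\geq\frac1N\sum_k\la z_k\Om,r_\mu z_k\Om\ra-\frac{t\kappa C^4}{4\mu}\ .
\]

We insert this in \eqref{kos}, with $\mu=\kappa t^{1-\theta}$ for $t\leq1$ and $\mu=\kappa t^{1+\theta}$ for $t\geq1$. The last term contributes at most $C^4/2\theta$. The remaining terms contribute at most the average expectation of
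\[
\int_0^1(1-r_\mu)\frac{dt}t-\int_1^\infty r_\mu\frac{dt}t=\frac{\log(1+e^L)}{1-\theta}-\frac{\log(1+e^{-L})}{1+\theta}\ ,
\]
which is at most $L+2\theta(|L|+2\log2)$.
\end{proof}

For a diffuse sequence, $\kappa$ is exponentially small in the distance from the edge of the wedge. This is the only place where $(C_m)$ is used.

\begin{Lemma}\label{cluster}
Assume $(C_m)$. Let $z$ be a diffuse smooth sequence in $\gA(\cO)$, with $\bar\cO\subset W_{\ell,\ell}$ and $\|z_k\|\leq C$. Given $\e,d>0$, put $u=\ell+d/(2\e)$ and $v=\ell+\e d/2$. For all large $N$, inequality \eqref{kappa} holds for $\cN=\cM_{u,v}$ with $\kappa=2e^{-md/2}$.
\end{Lemma}
\begin{proof}
The vector $n=\frac12(\e^{-1}e_+-\e e_-)$ is a future timelike unit vector, and $\bar\cO+tn\subset W_{u,v}$ for $|t|\leq d$. Write $U(tn)=e^{itH_n}$ and $F=\mathbf 1_{[0,m]}(H_n)$. By $(C_m)$ and Lorentz covariance, the map $a\to Fa\Om$ is compact on $\gA(\cO)$. For every unit vector $\xi$,
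\[
\frac1{N^2}\sum_{j,k\leq N}|\la\xi,Fz_j^*z_k\Om\ra|^2=\frac1{N^2}\sum_{j,k\leq N}|\la z_jF\xi,z_k\Om\ra|^2\leq C^2\nu_N(z)^2 .
\]
Approximating the precompact set $\{Fz_j^*z_k\Om\}$ by finite-dimensional subspaces, we conclude that
\[
\delta_N\equiv\frac1{N^2}\sum_{j,k\leq N}\|Fz_j^*z_k\Om\|\longrightarrow0 .
\]

Take $N$ so large that $\delta_N\leq C^2e^{-md}$, and let $b_k\in\cM_{u,v}'$ be contractions. The left hand side of \eqref{kappa} is the value at $t=0$ of
\[
\phi(t)=\frac1{N^2}\sum_{j,k}\om\big(b_jb_k^*\,\alpha_{tn}(z_j^*z_k)\big).
\]
This function continues analytically to the upper half-plane. For $|t|\leq d$ the two factors commute, and the reversed order gives a continuation to the lower half-plane. So $\phi$ extends to a function holomorphic in the disc $|t|<d$ and continuous on its closure. The family $\{z_j^*z_k\}$ is stable under adjoints, so in both halves of the disc
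\[
|\phi(t)|\leq C^2e^{-m|{\rm Im}\,t|}+\delta_N\leq2C^2e^{-m|{\rm Im}\,t|}.
\]
As $\log|\phi|$ is subharmonic, $|\phi(0)|\leq2C^2e^{-2md/\pi}\leq2C^2e^{-md/2}$.
\end{proof}

\subsection{The hidden momentum.}
We write $S_{u,v}$ for the relative entropy on $\cM_{u,v}$. Fix a free ultrafilter on $\mathbb N$; the limits in $N$ and in $u$ below are taken along it. For a smooth sequence $z$ set
\[
\sigma^z_N=\frac1N\sum_{k\leq N}\om(z_k^*\cdot z_k),\qquad\la T\ra_z=\lim_N\frac1N\sum_{k\leq N}\la z_k\Om,Tz_k\Om\ra,
\]
and
\[
p_v(z)=\lim_u\lim_N\frac{S_{u,v}(\sigma_N^z)}{2\pi u}\ .
\]

By \eqref{K}, $\|K_{u,v}z_k\Om\|=O(1+u+v)$ uniformly in $k$. For $v$ large, apply Lemma \ref{bound} with $\kappa=1$, divide by $2\pi u$, and let first $u\to\infty$ and then $\theta\to0$. This gives $0\leq p_v(z)\leq\la P_+\ra_z$. Moreover $p_v(z)$ increases with $v$. We may therefore define
\[
p(z)=\lim_{v\to\infty}p_v(z),\qquad g(z)=\la P_+\ra_z-p(z),
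\]
and we call $g(z)$ the {\it hidden momentum} of $z$.

\begin{Prop}\label{form}
The following hold for smooth sequences.
\begin{itemize}
\item[$(i)$] $g$ is the quadratic form of a positive sesquilinear form, and $g(z)\leq\la P_+\ra_z$.
\item[$(ii)$] If $b=(b_{ji})$ is a finite matrix over $\gA_\infty$ with $\|b\|<1$, then
\[
\sum_jg\Big(\sum_ib_{ji}z^{(i)}\Big)\leq\sum_ig(z^{(i)}).
\]
\item[$(iii)$] Assume $(C_m)$ and let $z$ be diffuse. For $\tau>0$ put $f_\tau(\nu)=\tau^{-1}\int_0^\tau e^{-it\nu}dt$. Then, for all $\e>0$,
\[
g(z)\geq\frac{m\e}{2\pi}\,\la|f_\tau(P_-)|^2\ra_z-\frac{2\e^2}\tau\,\la1\ra_z .
\]
\end{itemize}
\end{Prop}
\begin{proof}
$(i)$ We have $\sigma_N^{z+z'}+\sigma_N^{z-z'}=2\sigma_N^z+2\sigma_N^{z'}$. The corrections in \eqref{hom} and \eqref{add} are bounded independently of $u$ and $N$, so they disappear in $p_v$. Thus $g$ satisfies the parallelogram law and $g(\lambda z)=|\lambda|^2g(z)$. Since $g\geq0$, polarization gives a positive sesquilinear form $g(\cdot,\cdot)$.

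$(ii)$ If $w\in\gA_\infty$ is unitary, \eqref{K} and \eqref{first} give $p(wz)=p(z)+\la w^*[P_+,w]\ra_z$. Hence $g(wz)=g(z)$. By functional calculus $\gA_\infty$ is spanned by its unitaries, so $g(z,az')=g(a^*z,z')$ for all $a\in\gA_\infty$. We may take $b$ to be square. Then $1-b^*b=c^*c$ for a matrix $c$ over $\gA_\infty$, and the inequality follows.

$(iii)$ We first show that
\begin{equation}\label{gap}
g(z)\geq\frac{m\e}{2\pi}\la1\ra_z-\e^2\la P_-\ra_z .
\end{equation}
Let $\ell$ be as in Lemma \ref{cluster}. For $u>\ell$ put $d=2\e(u-\ell)$ and $v'=\ell+\e d/2$. If $v$ is fixed and $u$ is large, then $S_{u,v}\leq S_{u,v'}$. Also
\[
K_{u,v'}=K_{\ell,\ell}+\pi d(\e^{-1}P_++\e P_-).
\]
By Lemmas \ref{bound} and \ref{cluster},
\[
\lim_NS_{u,v}(\sigma_N^z)\leq\pi d\,\la\e^{-1}P_++\e P_-\ra_z-\frac{md}2\la1\ra_z+O(\theta d+\theta^{-1}),
\]
with an implied constant independent of $\theta$ and of $d\geq1$. We divide by $2\pi u\sim\pi d/\e$ and let $u\to\infty$, $\theta\to0$, $v\to\infty$, in this order. This proves \eqref{gap}.

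Next, $p_v(\alpha_{te_-}(z))=p_{v+t}(z)$, so $g$ is invariant under translations along $e_-$. Let $z^\tau=\tau^{-1}\int_0^\tau\alpha_{te_-}(z)\,dt$. The Riemann sums converge to $z^\tau$ uniformly in $k$, together with their commutators with $P_+$. By $(i)$ they also converge in the seminorm $g^{1/2}$, hence $g(z^\tau)\leq g(z)$.

Finally $z^\tau_k\Om=f_\tau(P_-)z_k\Om$, so $z^\tau$ is diffuse. Since $\nu|f_\tau(\nu)|^2\leq2/\tau$ for $\nu\geq0$, inequality \eqref{gap} applied to $z^\tau$ gives the statement.
\end{proof}

\section{Lowering the null momentum.}
We now show that the hidden momentum can actually be removed, with an arbitrarily small change of the state of a given wedge. We need the following part of the theorem of Ceyhan and Faulkner.

\begin{Thm}[{\cite[Lemma 1 and Corollary 1]{CF}}]\label{ant}
Let $\cN$ be a von Neumann algebra with cyclic and separating unit vector $\Xi$. Let $P\geq0$ be a selfadjoint operator with $P\Xi=0$ such that $\cN_u=e^{-iuP}\cN e^{iuP}$ increases with $u$. Let $\Psi$ be a unit vector with $\la\Psi,P\Psi\ra<\infty$, whose relative entropies with respect to $\Xi$ on $\cN_u$ and on $\cN_u'$ are finite for some $u$.

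Then its relative entropy $S(u)$ on $\cN_u$ is a finite Lipschitz function of $u$. For almost every $u$ there are vectors $\Psi'$, inducing the same state as $\Psi$ on $\cN_u$, with $2\pi\la\Psi',P\Psi'\ra$ arbitrarily close to $dS/du$.
\end{Thm}

We write $\|\cdot\|_\cM$ for the norm of a functional restricted to $\cM$.

\begin{Cor}\label{lower}
Let $\sigma=\sum_{i=1}^n\om(c_i^*\cdot c_i)$ be a smooth state with all $c_i\in\cM_{\ell,\ell}$. For $u>\ell$ and $\delta>0$ there is a smooth state $\sigma'$ with
\[
\|\sigma'-\sigma\|_{\cM_{\ell,\ell}}\leq\delta,\qquad\sigma'(P_+)\leq\frac{S_{u,\ell}(\sigma)}{2\pi(u-\ell)}+\delta .
\]
\end{Cor}
\begin{proof}
On $\cH\otimes\mathbb C^n\otimes\mathbb C^n$ take $\cN_{u'}=\cM_{u',\ell}\otimes M_n\otimes1$, $P=P_+\otimes1\otimes1$ and
\[
\Xi=n^{-1/2}\sum_i\Om\otimes\mathbf e_i\otimes\mathbf e_i,\qquad\Psi=\sum_ic_i\Om\otimes\mathbf e_1\otimes\mathbf e_i .
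\]
The relative entropy on $\cN_{u'}$ is $S_{u',\ell}(\sigma)+\log n$, which is finite at $u'=\ell$ by Lemma \ref{bound}. Since $\Psi\in\cN_\ell\,\Xi$, the state of $\Psi$ on $\cN_\ell'$ is dominated by a multiple of that of $\Xi$. So the other entropy is finite too, and Theorem \ref{ant} applies.

As $S_{\ell,\ell}(\sigma)\geq0$, the derivative of $S_{u',\ell}(\sigma)$ is at most $S_{u,\ell}(\sigma)/(u-\ell)$ on a subset of $(\ell,u)$ of positive measure. At a suitable point of this set we obtain $\Psi'$. We restrict its state to $B(\cH)$ and approximate by a smooth state.
\end{proof}

The next proposition will be iterated. In its statement, $\rho^+$ may have arbitrarily large energy. It is only required to resemble, on a wedge, a state of controlled energy.

\begin{Prop}\label{step}
Assume $(C_m)$. Given $\lambda,C_0>0$, there is $\gamma>0$, depending only on $m,\lambda,C_0$, with the following property.

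Let $R,h>0$ and $E\geq1$. Let $x,V$ be smooth sequences in $\gA(\cO_R)$, with $x$ diffuse and
\[
\|x_k\|\leq1,\qquad\|[P_-,x_k]\|\leq C_0,\qquad h\,x_k^*x_k+V_k^*V_k=1,
\]
and put
\begin{equation}\label{Lambda}
\Lambda_N(c)=\frac1N\sum_{k\leq N}(h\,x_k^*cx_k+V_k^*cV_k),\qquad c\in B(\cH).
\end{equation}
Let $\rho$ be a normal state with $\rho(H)\leq E$ and $\rho(x_k^*x_k)\geq\lambda^2$ for all $k$. Let $\rho^+$ be a smooth state with $\|\rho^+-\rho\|_{\cM_{R,R}}\leq\lambda^2/25$.

Then for every $\delta>0$ there are an integer $N$ and a smooth state $\tilde\rho$ such that
\[
\|\tilde\rho-\rho^+\Lambda_N\|_{\cM_{R,R}}\leq\delta,\qquad\tilde\rho(P_+)\leq\rho^+\Lambda_N(P_+)-\frac{h\gamma}E\ .
\]
\end{Prop}
\begin{proof}
Write $\rho^+=\sum_{i=1}^n\om(c_i^*\cdot c_i)$. We first bound $\sum_ig(xc_i)$ from below.

Let $\Phi\in\cH\otimes\ell^2$ be a purification of $\rho$, and put $\Phi^+=\sum_ic_i\Om\otimes\mathbf e_i$. The supremum of $|\la\Phi,b\Phi^+\ra|$ over the contractions $b$ in the commutant $\cM_{R,R}'\bar\otimes B(\ell^2)$ is the square root of the transition probability of the two states on $\cM_{R,R}$ \cite{A}. It is therefore at least $1-\frac12\|\rho^+-\rho\|_{\cM_{R,R}}$. By wedge duality and Kaplansky's density theorem, there is a finite matrix $b$ over $\gA_\infty\cap\cM_{R,R}'$ with
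\[
\|b\|<1,\qquad\|b\Phi^+-\Phi\|\leq\lambda/4 .
\]

The sequences $z^{(j)}=\sum_ib_{ji}xc_i$ are diffuse. The entries of $b$ commute with $x_k$, so $\sum_jz_k^{(j)}\Om\otimes\mathbf e_j=x_kb\Phi^+$. In particular $\sum_j\la1\ra_{z^{(j)}}\leq1$.

For $0\leq t\leq\tau$, the inequality $|e^{-it\nu}-1|^2\leq2t\nu$ and the bound $\rho(P_-)\leq2E$ give
\[
\|(U(te_-)-1)x_k\Phi\|\leq\tau C_0+2\sqrt{\tau E}.
\]
Choose $\tau=\tau_0/E$, with $\tau_0$ depending only on $\lambda$ and $C_0$, so that the right hand side is at most $\lambda/4$. Then
\[
\|f_\tau(P_-)x_kb\Phi^+\|\geq\|x_k\Phi\|-\lambda/4-\lambda/4\geq\lambda/2 .
\]
By Proposition \ref{form} $(ii)$ and $(iii)$, with $\e=m\lambda^2\tau/32\pi$,
\[
\sum_ig(xc_i)\geq\sum_jg(z^{(j)})\geq\frac{m\e\lambda^2}{8\pi}-\frac{2\e^2}\tau=\frac{m^2\lambda^4\tau_0}{512\pi^2E}\equiv\frac{3\gamma}E\ .
\]

Now consider the smooth states $\sigma_N=\rho^+\Lambda_N=\sum_i(h\,\sigma_N^{xc_i}+\sigma_N^{Vc_i})$. Take $\ell\geq R$ with all $c_i\in\cM_{\ell,\ell}$. By \eqref{hom}, \eqref{add} and the inequalities $p_\ell\leq p$ and $g\geq0$,
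\begin{align*}
\lim_u\lim_N\frac{S_{u,\ell}(\sigma_N)}{2\pi(u-\ell)}&=\sum_i\big(h\,p_\ell(xc_i)+p_\ell(Vc_i)\big)\\
&\leq\lim_N\sigma_N(P_+)-\frac{3h\gamma}E\ .
\end{align*}
Hence there are $u>\ell$ and $N$ with
\[
\frac{S_{u,\ell}(\sigma_N)}{2\pi(u-\ell)}\leq\sigma_N(P_+)-\frac{2h\gamma}E\ .
\]
We conclude by Corollary \ref{lower}, with tolerance $\min(\delta,h\gamma/E)$.
\end{proof}

\section{Detailed balance in a bounded region.}\label{balance}
Let $\f$ be as in Theorem \ref{main}. It is $\alpha_t$-invariant, and by \eqref{growth} it is normal on every local algebra. For an entire analytic element $b$, the KMS condition reads $\f(bc)=\f(c\,\alpha_{i\beta}(b))$. We begin with a standard fact.

\begin{Lemma}\label{faithful}
The state $\f$ is faithful on each $\gA(\cO)$.
\end{Lemma}
\begin{proof}
Let $e\in\gA(\cO)$ be a projection with $\f(e)=0$. Let $e'\neq0$ be the support of $\f$ in a local algebra containing $\alpha_t(e)$ for $|t|<1$. Then $e'e^{itH}e\Om=e'\alpha_t(e)\Om=0$ for $|t|<1$. As $H\geq0$, the same holds for all $t$.

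By the spectrum condition $\ker H=\mathbb C\Om$, so averaging over $t$ gives $\om(e)\,e'\Om=0$. Since $\Om$ separates the local algebras, $e=0$.
\end{proof}

Given a selfadjoint $a\in\gA_\infty$, we define the following elements of $\gA$:
\begin{equation}\label{xq}
\begin{gathered}
y=\int e^{-t^2}\alpha_t(a)\,dt,\qquad x=\alpha_{i\beta/4}(y),\\
q=\int\frac{\alpha_t\big(y\,\alpha_{i\beta/2}(y)\big)}{\beta\cosh(2\pi t/\beta)}\,dt .
\end{gathered}
\end{equation}
Here $\alpha_\zeta(y)=\int e^{-(t-\zeta)^2}\alpha_t(a)\,dt$ for complex $\zeta$. The next lemma is a C$^*$-algebraic form of the construction in \cite{CKG,DLL}.

\begin{Lemma}\label{db}
We have $q+q^*=x^*x$ and
\[
\f(x^*cx-q^*c-cq)=0\quad(c\in\gA),\qquad\f(x^*[H,x]-[H,q])=0 .
\]
\end{Lemma}
\begin{proof}
Put $D=x^*x$ and $Z=\int(\beta\cosh(2\pi t/\beta))^{-1}\alpha_t(D)\,dt$. Since $x^*=\alpha_{-i\beta/4}(y)$, we have $q=\alpha_{i\beta/4}(Z)$ and $q^*=\alpha_{-i\beta/4}(Z)$. The Poisson formula for the strip $|{\rm Im}\,\zeta|\leq\beta/4$ gives $q+q^*=D$.

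By the KMS condition,
\begin{gather*}
\f(x^*cx)=\f(c\,x\,\alpha_{i\beta}(x^*))=\f(c\,\alpha_{i\beta/2}(D)),\\
\f(q^*c+cq)=\f\big(c\,(\alpha_{i\beta}(q^*)+q)\big)=\f(c\,\alpha_{i\beta/2}(q+q^*)),
\end{gather*}
and the two expressions agree.

Again by the KMS condition, $\f(x^*\alpha_t(x))=\f(y\,\alpha_{t+i\beta/2}(y))$ is an even function of $t$. Hence $\f(x^*[H,x])=0$. Finally $\f([H,q])=0$ by invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $(C_m)$ holds while the Haag--Swieca condition fails. Let $a_k\in\gA(\cO_r)$ be the sequence given by Proposition \ref{sequence}, and define $x_k,q_k$ from $a_k$ by \eqref{xq}. Multiplying all $a_k$ by a constant, we may assume $\|a_k\|\int|e^{-(t-i\beta/4)^2}|\,dt\leq1$. In what follows the constants are independent of $k$, $N$ and $R$.
\smallskip

{\it The jump rate.}
A bounded sequence in a local algebra with $\f(a_k^2)\to0$ tends strongly to $0$, by normality and Lemma \ref{faithful}. Therefore $\inf_k\f(a_k^2)>0$.

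Let $(\pi_\f,\Om_\f)$ be the GNS representation of $\f$, and let $L_\f$ be the generator of the time evolution there. The vectors $L_\f\pi_\f(a_k)\Om_\f$ are bounded. So the spectral measures of the $\pi_\f(a_k)\Om_\f$ have mass bounded below on a fixed compact interval. Since
\[
\pi_\f(x_k)\Om_\f=\sqrt\pi\,e^{-\beta L_\f/4-L_\f^2/4}\pi_\f(a_k)\Om_\f,
\]
there is $\lambda>0$ with $\f(x_k^*x_k)\geq2\lambda^2$ for all $k$.
\smallskip

{\it Localization.}
Let $R>3r$ be a large radius satisfying \eqref{growth}, and put
\[
h=e^{-2\pi R/3\beta},\qquad E=2e^{R/3\beta}.
\]
Note that $E^6h\to0$ as $R\to\infty$, because $\pi>3$.

Restrict all the time integrals defining $x_k$ and $q_k$ to $|t|\leq R/3$. We obtain smooth sequences $x^R,q^R$, localized in a double cone with closure in $\cO_R$. In the Banach algebra norm $\|\cdot\|+\|[P_+,\cdot]\|+\|[P_-,\cdot]\|$ they are uniformly bounded, and they differ from $x,q$ by $O(h)$. Moreover $\|x_k^R\|\leq1$. The sequence $x^R$ is diffuse, as $x_k^R\Om$ is obtained from $a_k\Om$ by a bounded function of $H$.

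With $B_k=(q_k^R-q_k^{R*})/2i$, set
\[
V_k=e^{-ihB_k}(1-h\,x_k^{R*}x_k^R)^{1/2}.
\]
This is a smooth sequence in $\gA(\cO_R)$ with $h\,x_k^{R*}x_k^R+V_k^*V_k=1$. As $q_k+q_k^*=x_k^*x_k$, we have $V_k=1-hq_k+O(h^2)$ in the above norm.

Define $\Lambda_N$ by \eqref{Lambda}, with $x^R$ in place of $x$. It is unital, completely positive, and maps $\gA(\cO_R)$ and $\cM_{R,R}$ into themselves. For $T=H$ or $T=P_+$ put
\[
J_N(T)=\frac1N\sum_{k\leq N}\big(h\,x_k^{R*}[T,x_k^R]+V_k^*[T,V_k]\big)\in\gA(\cO_R).
\]
Every normal state $\rho$ of finite energy satisfies
\begin{equation}\label{drift}
\rho\Lambda_N(T)=\rho(T)+\rho(J_N(T)).
\end{equation}
Indeed this is immediate for vectors in the domain of $T$, and it extends to the form domain by continuity. Expanding to first order in $h$ and using Lemma \ref{db}, we find a constant $C$ with
\begin{equation}\label{errors}
\|\f\Lambda_N-\f\|_{\gA(\cO_R)}\leq Ch^2,\qquad\|J_N(T)\|\leq Ch,\qquad|\f(J_N(H))|\leq Ch^2 .
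\end{equation}

{\it The energy stays bounded.}
By \eqref{growth} there is a normal state $\rho_0$ equal to $\f$ on $\gA(\cO_R)$, with $\rho_0(H)\leq E-1$. Put $n_*=\lceil E^3/h\rceil$ and
\[
\rho_{n+1}=\rho_n\Lambda_{N_n},\qquad0\leq n<n_*,
\]
with integers $N_n$ to be chosen below. For any such choice, \eqref{drift} and \eqref{errors} give, for $n\leq n_*$,
\begin{gather*}
\|\rho_n-\f\|_{\gA(\cO_R)}\leq Cnh^2=O(E^3h),\\
\rho_n(H)-\rho_0(H)\leq Cnh^2+C^2n^2h^3=O(E^6h).
\end{gather*}
Thus, if $R$ is large,
\[
\rho_n(H)\leq E,\qquad\rho_n(x_k^{R*}x_k^R)\geq\lambda^2\qquad\text{for all }n\leq n_*\text{ and all }k .
\]

{\it The hidden momentum accumulates.}
Put $\delta=E^{-2}/(n_*+1)$. Let $\gamma$ be the constant of Proposition \ref{step}, which does not depend on $R$. We choose the $N_n$ inductively, together with smooth states $\rho_n^+$ satisfying
\begin{equation}\label{close}
\|\rho_n^+-\rho_n\|_{\cM_{R,R}}\leq(n+1)\delta\leq E^{-2}.
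\end{equation}
For $\rho_0^+$ take a smooth approximation of $\rho_0$ with $\rho_0^+(P_+)\leq\rho_0(P_+)+1$. If $R$ is large then $E^{-2}\leq\lambda^2/25$, so Proposition \ref{step} applies to the pair $\rho_n,\rho_n^+$. It provides $N_n$ and $\rho_{n+1}^+=\tilde\rho$. Condition \eqref{close} persists, because $\Lambda_{N_n}$ is a contraction of $\cM_{R,R}$.

Set $D_n=\rho_n(P_+)-\rho_n^+(P_+)$, so that $D_0\geq-1$. By Proposition \ref{step} and \eqref{drift}--\eqref{close}, for $R$ large,
\begin{align*}
D_{n+1}&\geq D_n+(\rho_n-\rho_n^+)(J_{N_n}(P_+))+\frac{h\gamma}E\\
&\geq D_n-\frac{Ch}{E^2}+\frac{h\gamma}E\ \geq\ D_n+\frac{h\gamma}{2E}\ .
\end{align*}
Therefore $D_{n_*}\geq\frac12\gamma E^2-1$. On the other hand $0\leq P_+\leq2H$ gives $D_{n_*}\leq2E$. These inequalities are incompatible for large $R$.
\end{proof}

\section{Outlook.}
Corollary \ref{massive} settles the necessity of the Haag--Swieca condition for massive theories with the Bisognano--Wichmann property. We mention three questions that it leaves open.

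The first concerns the stronger phase space conditions. Free fields with a Hagedorn mass spectrum have equilibrium states at low temperature and violate the split property at short distances \cite{BJ1,DDFL}. So a single KMS state cannot imply the full split property. One may expect equilibrium states at all temperatures to imply nuclearity. Our argument does not show this, because it gives no bound on the integers $N_n$.

The second concerns massless theories. Theorem \ref{main} shows that, in the presence of a thermal state of finite energy density, compactness can only fail if it fails at arbitrarily small energies. We have not excluded this possibility.

Finally, condition \eqref{growth} comes from the exponential tail of the kernel in \eqref{xq}. We do not know whether local normality of $\f$ alone would suffice.

\end{document}
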